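\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\wa}{\omega_{\rm a}}
\newcommand{\wph}{\omega_{\rm p}}
\newcommand{\we}{\omega_{\rm e}}
\newcommand{\rmi}{{\rm i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Symmetry-broken phase at arbitrarily weak coupling in a strongly driven cavity system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shirai, Mori and Miyashita found numerically that a strong driving field produces a symmetry-broken phase in the dissipative Dicke model below the Dicke transition.
We determine the phase diagram of their dressed Lindblad equation rigorously in the strong-field limit.
Outside thin strips around two explicit phase boundaries, we find all states with the period of the field, their stability and the order parameter.
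The symmetry-broken phase survives at arbitrarily weak atom-photon coupling: the critical coupling vanishes as $\xi^{-1/3}$ with the field amplitude $\xi$, and we obtain the exact prefactor.
At fixed coupling, this phase asymptotically fills three quarters of the amplitude axis.
In the remaining quarter, no state with the period of the field is stable.
For the Tavis-Cummings model, we prove that a strong field leads every initial state to a single symmetric state.
\end{abstract}

\section{Introduction}\label{sec1}
Many atoms that share one cavity mode respond to light cooperatively~\cite{Dicke}.
When the atom-photon coupling $g$ exceeds a value $g_{\rm Dicke}$ comparable with the atomic and photon frequencies, the ground state breaks a $Z(2)$ symmetry~\cite{HeppLieb}.
An analogue of this Dicke transition has been observed with cold atoms~\cite{Baumann}, and its dissipative versions are reviewed in~\cite{Kirton}.

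A periodic field offers other routes to order.
Modulating the coupling or the atomic frequency produces effective Dicke Hamiltonians with shifted critical points~\cite{Bastidas,Huang}.
A strong transverse field suppresses the quasienergy splitting of an atom, which vanishes at the points of coherent destruction of tunneling (CDT)~\cite{Grossmann,Kayanuma}.
Together with a bath, such a field can also invert the population~\cite{Ferron,Engelhardt}, and inverted Floquet states can drive lasing in a resonant cavity~\cite{Neilinger,Broers}.

The work closest to ours is that of Shirai, Mori and Miyashita (SMM)~\cite{SMM}.
They introduced a `dressed Lindblad equation' for the driven Dicke model and integrated it numerically.
They found belts of a symmetry-broken phase at $g<g_{\rm Dicke}$, as well as non-periodic states, and no such belts in the Tavis-Cummings model.
They attributed the belts to CDT combined with a photon-mediated interaction.
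That argument is qualitative and gives no phase boundary, order parameter or stability condition.
The related theory of Floquet-Gibbs states~\cite{FG1,FG2} concerns high driving frequencies and weak system-bath coupling.
To our knowledge, neither the existence of the phase of SMM nor the coupling it requires has been established analytically.

In the present paper, we settle both questions for a strong field.
The frequencies and dissipation constants are arbitrary and fixed, so resonant driving is included, and no further approximation is made to the equation.
One explicit quantity decides among the regular, ordered and non-periodic phases (theorem~\ref{main}).
It follows that there are infinitely many ordered belts however small $g$ is (corollary~\ref{fixedg}), and that the critical coupling obeys an exact power law (corollary~\ref{gc}).
The solution also refines the CDT picture.
The CDT points are the edges of the belts, and the opposite edges are set by a different interference condition, which comes from the bath.

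The paper is arranged as follows.
Section~\ref{sec2} defines the model, and section~\ref{sec3} the equations of motion and their effective parameters.
Section~\ref{sec4} presents the phase diagram and its interpretation.
Section~\ref{sec5} gives a summary and the limitations.
The longer proofs are in the appendices.

\section{The model of the driven cavity system}\label{sec2}
With $\hbar=1$, the Hamiltonian of $N$ two-level atoms and one driven photon mode is
\begin{equation}
H(t)=\wph a^\dagger a+\wa\sum_{j=1}^N S_j^z+\frac{2g}{\sqrt N}\sum_{j=1}^N S_j^x(a+a^\dagger)+2\sqrt N\xi\cos(\we t)(a+a^\dagger).
\end{equation}
At $\xi=0$ the transition occurs at $g_{\rm Dicke}=\sqrt{\wa\wph}/2$.
The Tavis-Cummings model has $S_j^+a+S_j^-a^\dagger$ in place of $2S_j^x(a+a^\dagger)$.
We work at $N\to\infty$, where mean-field factorization is exact~\cite{Mori}.
The variables are $\alpha=\av a/\sqrt N$ and the Bloch vector $\bm m=\av{\bm S_j}$.

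\section{The dressed Lindblad equation under a strong field}\label{sec3}
\subsection{Thermal bath and equations of motion}
Each atom feels the field $\bm B=(h,0,\wa)$ with $h=4g\re\alpha$.
Let $\Omega=|\bm B|$ and $\bm n=\bm B/\Omega$.
In the dressed Lindblad equation, a local bath causes transitions between the eigenstates of $\bm B\cdot\bm S$, and the displaced photon mode decays at the rate $\kappa>0$.
With $\mu=\kappa+\rmi\wph$, the equation reads
\begin{align}
\dot\alpha&=-\mu\Big[\alpha+\frac{2}{\wph}\big(gm_x+\xi\cos\we t\big)\Big],\label{photon}\\
\dot{\bm m}&=\bm B\times\bm m-K\bm m-\bm p,\qquad K=\gamma_+(1+\bm n\bm n^{\sf T}),\quad \bm p=\gamma_-\bm n.\label{atom}
\end{align}
Here $2\gamma_\pm$ are the sum and the difference of the downward and upward transition rates.
SMM use a zero-temperature bath with
\begin{equation}
\gamma_+=\gamma_-=\gamma_{\rm L}(1-n_x^2)=\frac{\gamma_{\rm L}\wa^2}{\wa^2+h^2}.\label{flat}
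\end{equation}
We allow any even $C^1$ functions $\gamma_\pm(h)$ such that
\begin{equation}
0<\gamma_-\le\gamma_+,\qquad \gamma_\pm(h)+|\gamma_\pm'(h)|\le\frac{C}{1+h^2}.\label{rates}
\end{equation}
This covers any temperature and any positive spectral function that is bounded together with its derivative.
A global bath is added in section~\ref{global}.

The bath enters our results only through four positive numbers, defined by
\begin{equation}
\frac1\pi\int_{-\infty}^\infty K\,dh={\rm diag}(k_x,k_y,k_z),\qquad \frac1\pi\int_{-\infty}^\infty\bm p\,dh=k_0\bm e_z.
\end{equation}
The other components vanish because they are odd in $h$. Note that
\begin{equation}
k_y+k_z-k_x=\frac2\pi\int\gamma_+n_z^2\,dh>0.\label{triangle}
\end{equation}
For the bath (\ref{flat}), $(k_x,k_y,k_z,k_0)=\gamma_{\rm L}\wa\,(3/2,\,1,\,3/2,\,2/\pi)$.

\subsection{Effective parameters}
The response of $\re\alpha$ in (\ref{photon}) is described by
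\begin{equation}
\chi(s)=\frac12\Big(\frac{\mu}{s+\mu}+\frac{\mu^*}{s+\mu^*}\Big)=1-\tau s+O(s^2),\qquad \tau=\frac{\kappa}{\kappa^2+\wph^2}.
\end{equation}
We measure the field and the interaction by
\begin{equation}
\zeta=\frac{8g\xi|\chi(\rmi\we)|}{\wph\we},\qquad \lambda=\frac{8g^2}{\wph},\qquad \eps=\zeta^{-1/2}.
\end{equation}
For $\we=\wph\gg\kappa$, $\zeta$ reduces to the parameter $4g\xi/\kappa\we$ of SMM.

From now on $\we=1$, `periodic' means $2\pi$-periodic, and $\av{\cdot}$ is the average over one period.
Let $\alpha_0(t)$ be the periodic solution of (\ref{photon}) at $g=0$, and put $b=4g(\alpha-\alpha_0)$.
After a shift of the origin of time, (\ref{photon}) becomes exactly
\begin{equation}
h=\zeta\sin t+u,\qquad u=\re b,\qquad \dot b=-\mu(b+\lambda m_x).\label{beq}
\end{equation}

We remove the large term $\zeta\sin t$ by passing to the Floquet frame of one isolated atom.
Let $P={\rm diag}(-1,-1,1)$, and let $Q(t)$ be the rotation about $\bm e_x$ by the angle $-\zeta\cos t$.

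\begin{lemma}\label{frame}
For large $\zeta$ there are rotations $R(t)=Q(t)[1+O(\eps)]$ with $R(t+\pi)=PR(t)P$, and a number $\nu$ continuous in $\zeta$, such that $\bm m=R\bm M$ turns
$\dot{\bm m}=(\wa\bm e_z+\zeta\sin t\,\bm e_x)\times\bm m$ into $\dot{\bm M}=\nu\bm e_z\times\bm M$.
The vector $\bm v=R^{\sf T}\bm e_x$ satisfies $\bm v=\bm e_x+O(\eps)$ and $\av{\bm v}=\bm e_x+O(\eps^2)$, and
\begin{equation}
\nu=\wa J_0(\zeta)+O(\zeta^{-1}\ln\zeta)=\wa\sqrt{\frac{2}{\pi\zeta}}\cos\Big(\zeta-\frac\pi4\Big)+O(\zeta^{-1}\ln\zeta).\label{nu}
\end{equation}
\end{lemma}

Thus $\nu$ is the exact signed quasienergy splitting, and its zeros are the CDT points.
The leading term of (\ref{nu}) is well known~\cite{Kayanuma,Shevchenko}; appendix~\ref{appA} supplies the error bounds.
In this frame, the averaged damping rates and the polarization favoured by the bath turn out to be
\begin{equation}
\begin{gathered}
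\Gamma_x=\frac{k_x}{\zeta},\qquad
\Gamma_y=\frac{k_y\cos^2\zeta+k_z\sin^2\zeta}{\zeta},\qquad
\Gamma_z=\frac{k_y\sin^2\zeta+k_z\cos^2\zeta}{\zeta},\\
Z_0=-\frac{k_0\cos\zeta}{k_y\sin^2\zeta+k_z\cos^2\zeta}.
\end{gathered}\label{Gammas}
\end{equation}

\section{The symmetry-broken phase at arbitrarily weak coupling}\label{sec4}
\subsection{Periodic states and order parameter}
The equations of motion are invariant under the mirror operation
\begin{equation}
\big(\bm m(t),\alpha(t)\big)\mapsto\big(P\bm m(t+\pi),-\alpha(t+\pi)\big).
\end{equation}
A periodic state is \emph{symmetric} if it equals its mirror image.
The order parameter $\alpha_{\rm order}=\av\alpha$ is real and vanishes in a symmetric state.
A periodic state is \emph{stable} if all its Floquet multipliers lie inside the unit circle, so that it attracts nearby states exponentially.
It is \emph{unstable} if one lies outside.

We use the names of SMM for three phases.
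The regular oscillating phase has a stable symmetric state.
The ordered phase has stable periodic states with $\alpha_{\rm order}\ne0$.
In the non-periodic phase, almost no initial state approaches a state with the period of the field.

\subsection{Phase diagram}
Define
\begin{equation}
G=-\lambda\nu Z_0,\qquad G_1=\nu^2+\Gamma_x\Gamma_y,\qquad G_2=\frac{\Gamma_x+\Gamma_y}{\tau}.
\end{equation}
We consider couplings below $g_{\max}$, where $g_{\max}^2=\wph\we\sqrt{k_xk_z}/(4k_0)$.
At resonance, $\wa=\we$, this includes all $g<g_{\rm Dicke}$, since $k_0\le k_x,k_z$.
For the bath (\ref{flat}) it gives $g_{\max}\simeq1.53\,g_{\rm Dicke}$.

\begin{theorem}\label{main}
Fix the frequencies, $\kappa$, rates obeying (\ref{rates}), $g_1<g_{\max}$ and $\delta>0$.
There is a $\zeta_0$ such that the following holds whenever $\zeta\ge\zeta_0$, $0<g\le g_1$ and
\begin{equation}
|G-G_1|\ge w,\qquad |G+G_2|\ge w,\qquad w=\delta\lambda\big(|\nu|+\zeta^{-1}+\lambda\zeta^{-1/2}\big).\label{margin}
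\end{equation}
Equations (\ref{photon}) and (\ref{atom}) have exactly one symmetric periodic state. Moreover:
\begin{enumerate}
\item[(i)] Regular oscillating phase. If $-G_2<G<G_1$, it is the only periodic state, and it is stable.
\item[(ii)] Ordered phase. If $G>G_1$, it is unstable, and there are exactly two other periodic states. They are mirror images, both are stable, and
\begin{equation}
\alpha_{\rm order}=\pm\frac1{4g}\sqrt{\frac{\Gamma_z}{\Gamma_x}(G-G_1)}\;[1+o(1)],\label{order}
\end{equation}
where $o(1)\to0$ as $\zeta\to\infty$, uniformly in $g$.
\item[(iii)] Non-periodic phase. If $G<-G_2$, it is the only periodic state, and it is unstable. The initial states that approach it have Lebesgue measure zero.
\end{enumerate}
\end{theorem}

The proof is given in appendices~\ref{appB} and \ref{appC}.
Condition (\ref{margin}) removes strips around the two boundaries, and $\delta$ may be as small as desired.
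Since $\zeta_0$ does not depend on $g$, the theorem applies both at fixed $g$ and when $g\to0$.
We begin with fixed $g$.

\begin{corollary}\label{fixedg}
Fix any $0<g<g_{\max}$. Let $\zeta\to\infty$, keeping a fixed positive distance from the points $\pi/2$ and $3\pi/4$ modulo $\pi$.
For $\zeta\in(-\pi/4,\pi/2)$ modulo $\pi$, the system is eventually in the ordered phase, with
\begin{equation}
\alpha_{\rm order}^2=\frac{k_0}{2k_x}\frac{\wa}{\wph}J_0(\zeta)\cos\zeta\;[1+o(1)].\label{universal}
\end{equation}
For $\zeta\in(\pi/2,3\pi/4)$ modulo $\pi$, it is eventually in the non-periodic phase.
The two phases therefore have asymptotic densities $3/4$ and $1/4$ on the $\xi$ axis.
\end{corollary}
\begin{proof}
By (\ref{nu}) and (\ref{Gammas}), $G$ has the sign of $\cos\zeta\cos(\zeta-\pi/4)$, and $|G|\ge c\eps$ with $c>0$.
Since $G_1,G_2=O(\eps^2)$ and $w=O(\delta\eps)$, (\ref{margin}) holds for small $\delta$.
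Equation (\ref{order}) then gives (\ref{universal}).
\end{proof}

For the bath (\ref{flat}), $k_0/2k_x=2/3\pi$.
The order parameter is then independent of $\gamma_{\rm L}$, and depends on $g$ and $\kappa$ only through $\zeta$.

\subsection{Critical coupling}
Let $g_{\rm c}(\xi)$ be the infimum of the couplings at which a non-symmetric periodic state exists for the amplitude $\xi$.

\begin{corollary}\label{gc}
As $\xi\to\infty$,
\begin{equation}
g_{\rm c}(\xi)=\left(\frac{\Lambda\,\wph^2}{64|\chi(\rmi\we)|\,\xi}\right)^{1/3}[1+o(1)],\qquad \Lambda=\frac{k_x^{1/2}(k_y+k_z)^{3/2}}{k_0}.\label{law}
\end{equation}
The same formula holds if the state is required to be stable.
\end{corollary}
\begin{proof}
Equation (\ref{law}) says that $\lambda\zeta\to\Lambda$ at the threshold.
Suppose that $\lambda\zeta$ is bounded and $\zeta\to\infty$.
Then $w=O(\delta G_1)$, and $|G|$ and $w$ are both $o(G_2)$.
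Also
\begin{equation}
\frac{G}{G_1}\le\frac{\lambda|Z_0|}{2\sqrt{\Gamma_x\Gamma_y}},\label{amgm}
\end{equation}
with equality when $\nu\,{\rm sgn}(\cos\zeta)=\sqrt{\Gamma_x\Gamma_y}$.
If $\zeta|\nu|\to\infty$, then $G/G_1\to0$.
If $\zeta\nu$ stays bounded, (\ref{nu}) gives $\cos^2\zeta\to1/2$, and the right side of (\ref{amgm}) is $\lambda\zeta/\Lambda+o(1)$.

For the lower bound, fix $\eta>0$ and let $\xi\to\infty$ with $\lambda\zeta\le(1-\eta)\Lambda$. Then $\lambda\to0$.
Along a subsequence with $\zeta\to\infty$, case (i) of theorem~\ref{main} applies for small $\delta$.
Along a subsequence with bounded $\zeta$, consider (\ref{atom}) and (\ref{beq}) at $\lambda=0$.
There $b$ decays and the equation for $\bm m$ is a strict contraction, so the one-period map has a unique, non-degenerate fixed point.
By compactness and the implicit function theorem it stays unique for small $\lambda$, and a unique periodic state is symmetric.

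For the upper bound, vary $g$ at fixed $\xi$ over the range $(1+\eta)\Lambda\le\lambda\zeta\le(1+2\eta)\Lambda$.
Then $\zeta$ sweeps an interval of length proportional to $\xi^{2/3}$.
By (\ref{nu}) and continuity, this interval contains a point of equality in (\ref{amgm}).
Case (ii) applies at that point.
\end{proof}

For the bath (\ref{flat}), $\Lambda=(5\sqrt{15}\,\pi/8)\gamma_{\rm L}\wa$. With $\we=\wph\gg\kappa$, this gives
\begin{equation}
g_{\rm c}\simeq0.62\left(\frac{\kappa\gamma_{\rm L}\wa\wph}{\xi}\right)^{1/3}.
\end{equation}
Thus ultra-strong coupling is not necessary for the ordered phase of this equation.

\subsection{Physical interpretation of the three phases}
The conclusions of theorem~\ref{main} can be read off from the autonomous model
\begin{equation}
\begin{gathered}
\dot X=-\nu Y-\Gamma_xX,\qquad \dot Y=\nu X-uZ-\Gamma_yY,\qquad \dot Z=uY-\Gamma_z(Z-\lambda Z_0),\\
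u=-\chi(\partial_t)X,
\end{gathered}\label{lorenz}
\end{equation}
where $(X,Y,Z)$ is $\lambda$ times the Bloch vector in the Floquet frame.
We use this model only as a guide; the proof treats the full equations.

The bath acts mainly near the two zeros of $h$ in each period, where it pushes the atom towards $-\bm e_z$.
The frame is rotated by $\mp\zeta$ at these instants, so the two pushes add up to a term proportional to $\cos\zeta$.
The coherent splitting is instead proportional to $\cos(\zeta-\pi/4)$.
Because of this phase shift, the bath favours the lower Floquet state ($G>0$) for three quarters of the values of $\zeta$, and the upper one ($G<0$) for the rest.

Small oscillations of (\ref{lorenz}) about the symmetric state obey
\begin{equation}
s^2+\tau(G+G_2)s+(G_1-G)\simeq0.
\end{equation}
The condition $G>G_1$ has the form of the threshold of the undriven Dicke model with atomic decay~\cite{DallaTorre,Gelhausen}, with renormalized parameters.
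It is easily met because $G$ is linear in the small quantity $\nu$, whereas $G_1$ is quadratic in $\nu$ and the rates.
For $G<-G_2$, the delay $\tau$ of the cavity amplifies the precession of the inverted atoms, as it does for the inverted state of the undriven model~\cite{Bhaseen}.
The effective spin model of SMM has an instantaneous interaction, $\chi=1$, and so omits this mechanism.

For $\chi=1$, (\ref{lorenz}) is the Lorenz system~\cite{Lorenz}, familiar from laser theory~\cite{Haken}.
Its asymmetric fixed points can lose stability only if $\Gamma_x>\Gamma_y+\Gamma_z$.
This is excluded by (\ref{triangle}), an instance of the inequality imposed by complete positivity~\cite{GKS}.

In the Tavis-Cummings model, the strong field rotates and never passes through zero.
The prescription of SMM gives (\ref{photon}) with $m_x$ replaced by $(m_x-\rmi m_y)/2$, and (\ref{atom}) with
$\bm B=(2g\re\alpha,-2g\im\alpha,\wa)$ and $\gamma_\pm=\gamma_{\rm L}(1-n_x^2)$.
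Appendix~\ref{appD} proves the following.

\begin{theorem}\label{TC}
In the Tavis-Cummings model, for each $g>0$ and all sufficiently large $\xi$, every solution with $|\bm m|\le1/2$ converges to one and the same symmetric periodic state.
\end{theorem}

\subsection{Dependence on the global bath}\label{global}
SMM observed that a global bath of strength $\gamma_{\rm G}$ hardly changes the stationary state when $\gamma_{\rm L}\ne0$.
This bath adds $2\gamma_{\rm G}(1-n_x^2)\,\bm m\times(\bm m\times\bm n)$ to the right side of (\ref{atom}).
We show in appendix~\ref{appG} that, for any fixed $\gamma_{\rm G}\ge0$, theorem~\ref{main} remains true when $g$ is bounded away from zero.
In particular, corollary~\ref{fixedg} is unchanged, which accounts for their observation in the strong-field limit.

\section{Summary}\label{sec5}
We have classified the periodic states of the dressed Lindblad equation for the strongly driven Dicke model.
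The ordered phase is given by $G>G_1$ and the non-periodic phase by $G<-G_2$.
At fixed coupling they share the amplitude axis in the ratio $3:1$, and the critical coupling vanishes as $\xi^{-1/3}$.
The ratio and the exponent are the same for all baths in the class (\ref{rates}).

Three limitations should be noted.
First, we give no numerical value for $\zeta_0$, so we do not certify the particular points simulated by SMM.
Second, stability in theorem~\ref{main} is local.
We do not exclude coexisting attractors without the period of the field, and we do not determine the motion in phase (iii).
Third, the theorems concern the dressed Lindblad equation.
Its dissipator uses instantaneous eigenstates, and we do not derive it microscopically for rapidly varying fields.
Master equations built on Floquet states can have different steady states~\cite{FG1,Akbari}, and their critical coupling need not follow (\ref{law}).

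\appendix
\section{Floquet frame of a single atom}\label{appA}
We prove lemma~\ref{frame}.
Write $[\bm a]$ for the matrix of $\bm a\times{}$, and put $L=[\bm e_z]$.
In the frame $Q$, the propagator obeys $\dot U=\dot WU$ with $U(0)=1$, where
\[
W(t)=\wa\int_0^t[(0,\sin\theta,\cos\theta)]\,dt',\qquad \theta=-\zeta\cos t'.
\]
Van der Corput's lemma~\cite{Stein} bounds $|\int e^{\rmi\theta}dt|$ by $Ca^{-1/2}$ on an interval where $|\theta''|\ge a$.
The bound is $C/a$ on an interval where $\theta'$ is monotone and $|\theta'|\ge a$.
Hence, on $[0,\pi]$,
\[
\|W(t)\|\le C\eps,\qquad \|W(t)-W(\pi/2)\|\le C\min\{\eps,(\zeta\sin t)^{-1}\}.
\]
These bounds give $\int_0^\pi W\dot W\,dt=O(\eps^2\ln\zeta)$.
Integration by parts gives $U=1+WU-\int_0^tW\dot WU\,dt'$.
This shows first that $U=1+O(\eps)$, and then that
\begin{equation}
U(\pi)=1+W(\pi)+O(\eps^2\ln\zeta).\label{Upi}
\end{equation}

The rotation $PU(\pi)$ is within $O(\eps)$ of $P$, which is the rotation by $\pi$ about $\bm e_z$.
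Therefore $PU(\pi)=SPe^{\pi\nu L}S^{-1}$, with a rotation $S=1+O(\eps)$ and a number $\nu=O(\eps)$ continuous in $\zeta$.
The commutator of $S-1$ with $P$ has no $xy$ block, while the $xy$ block of $W(\pi)$ is that of $\pi\wa J_0(\zeta)L$.
Comparison with (\ref{Upi}) proves (\ref{nu}).

Set $R=QUSe^{-\nu tL}$, which transforms the equation as required.
The identities $Q(t+\pi)=PQ(t)P$ and $U(t+\pi)=PU(t)PU(\pi)$ give $R(t+\pi)=PR(t)P$.
Thus $\bm v(t+\pi)=-P\bm v(t)$, so $\av{v_z}=0$.
Multiplying $S$ on the right by a rotation of angle $O(\eps)$ about $\bm e_z$, we also arrange $\av{v_y}=0$.
Finally, $\bm v=\bm e_x+O(\eps)$ is a unit vector, so $v_x=1+O(\eps^2)$. \qed

\section{Reduction to a $3\times3$ matrix}\label{appB}
To prove theorem~\ref{main}, it suffices to take an arbitrary sequence of admissible parameters with $\zeta\to\infty$ and to prove the assertions along a subsequence.
The symbols $O$ and $o$ refer to such a sequence, and $c,C$ are positive constants.
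We write $O_1(\cdot)$ for a bound on $\av{|\cdot|}$. Other bounds on functions are uniform in $t$.

Equation (\ref{atom}) gives $d|\bm m|^2/dt\le-2\gamma_+(|\bm m|^2-1/4)$.
So the one-period map $\Phi$ sends the convex set
\[
{\cal K}=\{|\bm m|\le1,\ |b|\le2\lambda|\mu|/\kappa\}
\]
into its interior, and every periodic state lies in ${\cal K}$ with $|\bm m|\le1/2$.
For $\bm M=\lambda R^{\sf T}\bm m$, the equations become exactly
\begin{equation}
\dot{\bm M}=(\nu\bm e_z+u\bm v)\times\bm M-\bm F,\qquad \dot b=-\mu(b+\bm v\cdot\bm M),\label{Meq}
\end{equation}
where $\bm F=R^{\sf T}[K(h)R\bm M+\lambda\bm p(h)]$.
The mirror operation sends $\bm M(t)$ to $P\bm M(t+\pi)$.
In a periodic state, $\bm M$, $\dot{\bm M}$, $u$ and $\dot u$ are all $O(\lambda)$, and $u=-\chi(\partial_t)(\bm v\cdot\bm M)$.
Here $\chi(\partial_t)$ is convolution with the kernel $\re(\mu e^{-\mu t})$, $t>0$, whose integral is $1$.

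\subsection{The dissipative terms}
Let $\varphi$ be continuous with $|\varphi(h)|\le C/(1+h^2)$, and let $u,\dot u=O(1)$.
Let $f=O(1)$ satisfy $f(t_0+x/\zeta)-f(t_0)\to0$ for $t_0=0,\pi$ and each fixed $x$. Then
\begin{equation}
\varphi(h)=O_1(\eps^2),\qquad \av{\varphi(h)f}=\frac{f(0)+f(\pi)}{2\pi\zeta}\int\varphi\,dh+o(\eps^2).\label{sample}
\end{equation}
Indeed, put $t=t_0+x/\zeta$ with $|x|\le\pi\zeta/2$.
Then $h=\pm x+u(t_0)+o(1)$ at fixed $x$, and $|h|\ge2|x|/\pi-C$.
Dominated convergence gives (\ref{sample}).

The entries of $R$, $\bm M/\lambda$ and $\bm m$ are admissible as $f$, because the angle of $Q$ changes by only $O(x^2/\zeta)$.
At $t_0=0,\pi$ that angle is $\mp\zeta$.
With $\Gamma={\rm diag}(\Gamma_x,\Gamma_y,\Gamma_z)$, we obtain
\begin{equation}
\av{R^{\sf T}KR}=\Gamma+o(\eps^2),\qquad \av{R^{\sf T}\bm p}=-\Gamma_zZ_0\bm e_z+o(\eps^2),\qquad \av{\partial_u\bm F}=o(\eps^2).\label{means}
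\end{equation}
The last relation holds because $K'$ and $\bm p'$ have zero integral.

\subsection{Periodic states are almost constant}
For a periodic state, put
\[
\av{\bm M}=(X,Y,Z),\qquad \rho=\max_t|\bm M|\le\lambda/2,\qquad \sigma=\eps\rho+\eps^2\lambda.
\]

\begin{lemma}\label{apriori}
Every periodic state satisfies $|X|\le1-c$ and
\begin{gather}
\bm M=\av{\bm M}+O(\sigma),\qquad u=-X+O(\sigma),\qquad \av u=-X+O(\eps\sigma),\label{const}\\
XY+\Gamma_z(Z-\lambda Z_0)=O(\eps^2\rho^2)+o(\eps^2\lambda),\label{zrow}\\
\Gamma_xX^2+\Gamma_yY^2+\Gamma_zZ(Z-\lambda Z_0)=o(\eps^2\lambda^2).\label{norm}
\end{gather}
\end{lemma}
\begin{proof}
Equation (\ref{Meq}) gives $\dot M_x=O_1(\sigma)$.
Hence $M_x$, $\bm v\cdot\bm M=\lambda m_x$ and $-u$ all equal $X+O(\sigma)$.

Periodicity of $|\bm m|^2$ gives $\av{\bm m\cdot(K\bm m+\bm p)}=0$. By (\ref{sample}),
\[
\sum_{t=0,\pi}\big(k_xm_x^2+k_ym_y^2+k_zm_z^2+k_0m_z\big)=o(1).
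\]
Since $k_zm_z^2+k_0m_z\ge-k_0^2/4k_z$, we get
\[
|X|\le\frac{\lambda k_0}{2\sqrt{k_xk_z}}+o(1)=\frac{g^2}{g_{\max}^2}+o(1)\le1-c.
\]

Next, $(\partial_t+\rmi X)(M_y+\rmi M_z)=O_1(\sigma)$.
On periodic functions of zero mean, the inverse of $\partial_t+a$ is a convolution whose kernel is uniformly bounded for $|a|\le1-c$.
This proves the first relation in (\ref{const}).
The third follows from $\av u=-\av{\bm v\cdot\bm M}$ and lemma~\ref{frame}.

Split each factor of $u\bm v\times\bm M$ into its mean and its zero-mean part.
Terms with exactly one zero-mean factor average to zero, so
$\av{u\bm v\times\bm M}=-X\bm e_x\times\av{\bm M}+O(\sigma^2)$.
By (\ref{means}),
\begin{equation}
\av{\bm F}=\Gamma(\av{\bm M}-\lambda Z_0\bm e_z)+o(\eps^2\lambda).\label{Fmean}
\end{equation}
Now $\av{\dot M_z}=0$ gives (\ref{zrow}), and $\av{\bm M\cdot\bm F}=0$ gives (\ref{norm}).
\end{proof}

\subsection{The linearized equation}
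Take two periodic states, possibly equal.
In this subsection, $(\bm M,u)$ is their midpoint, $(X,Y,Z)=\av{\bm M}$, and $\rho$ is the larger of their two values of $\rho$.
The midpoint obeys (\ref{const}) and $|X|\le1-c$.
Let $\tilde K$ and $\bm q$ be $\partial_{\bm M}\bm F$ and $\partial_u\bm F$, averaged along the segment between the states.
Consider periodic solutions $\bm r$ of
\begin{equation}
(s+\partial_t)\bm r=(\nu\bm e_z+u\bm v)\times\bm r+\eta\,\bm v\times\bm M-\tilde K\bm r-\eta\bm q,\qquad \eta=-\chi(s+\partial_t)(\bm v\cdot\bm r).\label{lin}
\end{equation}
The difference of the two states solves (\ref{lin}) exactly with $s=0$.
If the states are equal, a non-zero solution at small $s$ exists precisely when $e^{2\pi s}$ is a Floquet multiplier.

\begin{lemma}\label{reduce}
In a fixed disc $|s|\le s_0$, the map $\bm r\mapsto\av{\bm r}$ is a bijection from the solutions of (\ref{lin}) onto the kernel of $s-A(s)-E(s)$, where
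\begin{equation}
A(s)=\begin{pmatrix}-\Gamma_x&-\nu&0\\ \nu+\chi(s)Z&-\Gamma_y&X\\ -\chi(s)Y&-X&-\Gamma_z\end{pmatrix},\qquad
{\cal E}:=\sup_{|s|\le s_0}\|E(s)\|=O(\eps^2\rho)+o(\eps^2).
\end{equation}
The matrix $E(s)$ is analytic in $s$ and real for real $s$. If both states are symmetric, it commutes with $P$.
\end{lemma}
\begin{proof}
Write (\ref{lin}) as ${\cal L}\bm r=V\bm r$, with the constant-coefficient operator
\[
{\cal L}\bm r=(s+\partial_t)\bm r-(\nu\bm e_z-X\bm e_x)\times\bm r+[\chi(s+\partial_t)r_x]\,\bm e_x\times\av{\bm M}.
\]
By (\ref{sample}) and (\ref{const}), $V$ has norm $O(\eps\rho+\eps^2)$ from continuous to integrable periodic functions.

On zero-mean functions, ${\cal L}$ has a uniformly bounded inverse in the opposite direction.
For $\nu=0$, one solves first for $r_x$ and then for $r_y\pm\rmi r_z$, by inverting $s+\partial_t$ and $s+\partial_t\pm\rmi X$.
This works if $s_0<\kappa/2$ and $s_0+|X|$ is bounded away from $1$.
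The term $\nu=O(\eps)$ is then included by a Neumann series.

Put $\bm r=\bm a+\tilde{\bm r}$ with $\bm a=\av{\bm r}$.
A second Neumann series shows that the zero-mean part of (\ref{lin}) determines $\tilde{\bm r}$ uniquely and analytically in $s$, with $\tilde{\bm r}=O(\eps\rho+\eps^2)|\bm a|$.
The remaining equation is
\[
{\cal L}\bm a-\av{V\bm a}-\av{V\tilde{\bm r}}=0.
\]
Its last term is $O(\eps^2\rho^2+\eps^4)|\bm a|$.
In $\av{V\bm a}$, split $u$, $\bm v$ and $\bm M$ into means and zero-mean parts.
By lemma~\ref{frame} and (\ref{const}), the non-dissipative terms contribute $O(\eps\sigma)|\bm a|$.
By (\ref{means}), the dissipative terms contribute $-\Gamma\bm a+o(\eps^2)|\bm a|$.
Since ${\cal L}\bm a+\Gamma\bm a=(s-A)\bm a$, the estimate follows.

The construction respects complex conjugation.
For symmetric states it also respects $\bm r(t)\mapsto P\bm r(t+\pi)$, which acts on $\bm a$ as $P$.
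\end{proof}

Cauchy's estimate gives $E(s)=E(0)+O({\cal E}|s|)$ for $|s|\le s_0/2$.

For a periodic state with $X\to0$, only small $s$ matters for stability.
Along a subsequence, the coefficients of the variational equation of (\ref{Meq}) converge in $L^1$ to those of
\[
\dot{\bm r}=(\re\delta b)\,\bm e_x\times\lim\av{\bm M},\qquad \delta\dot b=-\mu(\delta b+r_x).
\]
This triangular system has the exponents $0,0,0,-\mu,-\mu^*$.
Hence two of the five multipliers stay inside the unit circle.
The other three tend to $1$ and are described by lemma~\ref{reduce} with $s\to0$.

\section{Number and stability of the periodic states}\label{appC}
We now prove theorem~\ref{main}. We first record the consequences of (\ref{margin}).
Since $|G|\le C\lambda|\nu|\le Cw$,
\begin{equation}
|G-G_1|\ge c(G_1+w),\qquad |G+G_2|\ge c(G_2+w).\label{gap}
\end{equation}
Here $G_1$ is of order $\nu^2+\eps^4$ and $G_2$ is of order $\eps^2$.
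In case (i), $2w\le G_1+G_2=O(\eps^2)$, so $\lambda\to0$.
In cases (ii) and (iii), $|G|\ge w$, so
\begin{equation}
|\nu|\ge c(\eps^2+\lambda\eps).\label{nulow}
\end{equation}
Finally, $\rho\le\lambda$ and $2\lambda\eps^2\le\eps^{1/2}(\eps^2+\lambda^2\eps)$ give
\begin{equation}
{\cal E}=o(G_2+w),\qquad {\cal E}\,(\eps^2+|\nu|+\lambda)=o(G_1+w).\label{errors}
\end{equation}

\subsection{Existence and uniqueness of the symmetric state}\label{sym}
Evolution over half a period, followed by $(\bm m,b)\mapsto(P\bm m,-b)$, maps ${\cal K}$ into itself.
Brouwer's theorem therefore gives a symmetric state.

In any symmetric state, $X=Y=\av u=0$, so $u$, $M_x$ and $M_y$ are $O(\eps\lambda)$.
Denote by $\hat f$ the zero-mean primitive of a zero-mean function $f$.
From $\dot M_y=-Zu+O_1(\eps^2\lambda)$ we get $M_y=-Z\hat u+O(\eps^2\lambda)$.
Since $\av{u\hat u}=0$, it follows that $\av{u(\bm v\times\bm M)_z}=O(\eps^3\lambda)$.
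Then $\av{\dot M_z}=0$ and (\ref{Fmean}) give
\begin{equation}
Z=\lambda Z_0+o(\lambda).\label{Zsym}
\end{equation}

Apply lemma~\ref{reduce} to two symmetric states, possibly equal. We claim that
\begin{equation}
E_{zz}(0)=o(\eps^2).\label{Ezz}
\end{equation}
Take $s=0$ and $\bm a=\bm e_z$ in the proof of that lemma.
Then $\tilde{\bm r}$ and $\eta$ are $O(\eps)$, and $\av\eta=0$ by symmetry.
As above, $r_y=-\hat u-Z\hat\eta+O(\eps^2)$.
By (\ref{Zsym}), the midpoint satisfies $M_y=-Z\hat u+o(\eps)$.
The non-dissipative part of the averaged $z$ equation is therefore
\[
\av{ur_y+\eta M_y}+O(\eps^3)=-\av{\partial_t(\hat u^2/2+Z\hat u\hat\eta)}+o(\eps^2)=o(\eps^2).
\]
The dissipative part is $-\Gamma_z+o(\eps^2)$, which proves (\ref{Ezz}).

The mean difference of two symmetric states is a multiple of $\bm e_z$ and lies in the kernel of $A(0)+E(0)$.
It vanishes by (\ref{Ezz}), so the states coincide by lemma~\ref{reduce}.

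\subsection{Stability of the symmetric state}
For this state, $s-A-E$ splits into a $z$ block and an $xy$ block.
By Rouch\'e's theorem, their determinants have one and two zeros in the disc, respectively, all tending to $0$.
By (\ref{Ezz}), the zero of the $z$ block is $s=-\Gamma_z[1+o(1)]$.

The determinant of the $xy$ block is
\begin{equation}
d(s)=(s+\Gamma_x-E_{xx})(s+\Gamma_y-E_{yy})+(\nu-E_{xy})(\nu+\chi Z+E_{yx}).\label{d}
\end{equation}
Write $d(s)=s^2+\beta(s)s+d(0)$, where $d(0)$ is real.
Equation (\ref{Zsym}) gives $\nu Z=-G+o(w)$.
Using Cauchy's estimate, (\ref{gap}) and (\ref{errors}), we find for $s\to0$
\begin{align*}
d(0)&=G_1+\nu Z+O\big({\cal E}(\eps^2+|\nu|+\lambda)\big)=(G_1-G)[1+o(1)],\\
\beta(s)&=\Gamma_x+\Gamma_y-\tau\nu Z[1+o(1)]+O({\cal E})=\tau(G+G_2)[1+o(1)].
\end{align*}
In cases (i) and (iii), $d(0)>0$, and each zero satisfies
\[
\big(1+d(0)/|s|^2\big)\re s=-\re\beta(s).
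\]
So both zeros have $\re s<0$ in case (i), and both have $\re s>0$ in case (iii).

In case (ii), $d(0)<0<d(\pm s_0)$, so $d$ has one positive and one negative zero.
Together with the $z$ block, these give three independent Floquet solutions.
Hence exactly one multiplier exceeds $1$, it is simple, and the other four lie inside the unit circle.

\subsection{Location of the non-symmetric states}
Take a non-symmetric periodic state with mean $(X,Y,Z)$, and apply lemma~\ref{reduce} to it and its mirror image.
The midpoint has mean $(0,0,Z)$.
The difference has mean $(2X,2Y,0)$, which is non-zero by the lemma.
With $E=E(0)$, we obtain
\begin{equation}
(\Gamma_x-E_{xx})X+(\nu-E_{xy})Y=0,\qquad (\nu+Z+E_{yx})X=(\Gamma_y-E_{yy})Y.\label{pair}
\end{equation}

We first show that $\rho\to0$. This is clear if $\lambda\to0$.
Otherwise we may assume $\lambda\ge c$, which excludes case (i), and (\ref{nulow}) gives $|\nu|\ge c\eps$.
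Since $E=O(\eps^2)$, (\ref{pair}) gives $Y=O(\eps)X$, hence $X\neq0$ and $Z=O(\eps)$.
Then (\ref{norm}) forces $X\to0$, and (\ref{const}) gives $\rho\to0$.

Consequently ${\cal E}=o(\eps^2)$, and the right side of (\ref{zrow}) is $o(\eps^2\lambda)$.
The determinant of (\ref{pair}) vanishes, so $\nu Z=-G_1+o(G_1+w)$ by (\ref{errors}).
Multiply (\ref{zrow}) by $\nu-E_{xy}$ and use the first equation of (\ref{pair}). This gives
\[
(\Gamma_x-E_{xx})X^2=\Gamma_z\big[G-G_1+o(G_1+w)\big].
\]
By (\ref{gap}),
\begin{equation}
X^2=\frac{\Gamma_z}{\Gamma_x}(G-G_1)[1+o(1)].\label{X2}
\end{equation}
In cases (i) and (iii) the right side is negative, so no non-symmetric periodic state exists.

In case (ii), (\ref{X2}) and (\ref{gap}) give $|X|\ge c(|\nu|+\eps^2)$.
Since $\eps\sigma=o(\eps^2)$, we have $4g\alpha_{\rm order}=\av u=-X[1+o(1)]$, which proves (\ref{order}).
Moreover, (\ref{pair}) and (\ref{nulow}) give
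\begin{equation}
\nu Y=-\Gamma_xX[1+o(1)],\qquad \nu Z=-G_1+o(\eps^2|\nu|).\label{YZ}
\end{equation}

\subsection{Stability of the non-symmetric states}
Now apply lemma~\ref{reduce} to one such state alone. Again ${\cal E}=o(\eps^2)$.
By (\ref{YZ}) and (\ref{nulow}), all entries of $A$ are $O(|X|)$, and $X\to0$.
Thus every exponent in the disc satisfies $s=O(|X|)$ and $\det(s-A)=o(\eps^2X^2)$.
Explicitly,
\[
\det(s-A)=(s+\Gamma_x)\big[(s+\Gamma_y)(s+\Gamma_z)+X^2\big]+(\nu^2+\chi\nu Z)(s+\Gamma_z)-\chi X\nu Y.
\]
Insert (\ref{YZ}) and $\chi=1-\tau s+O(s^2)$, and use $G_1=O(\min\{\eps^2,X^2\})$. The result is
\begin{equation}
s^3+a_2s^2+a_1s+a_0=o(\eps^2X^2),\label{cubic}
\end{equation}
where
\[
a_2=\Gamma_x+\Gamma_y+\Gamma_z+\tau G_1,\qquad a_1=X^2+\Gamma_z(\Gamma_x+\Gamma_y),\qquad a_0=2\Gamma_xX^2.
\]
Here $a_2=O(\eps^2)$, and (\ref{triangle}) gives $a_2-2\Gamma_x\ge c\eps^2$.
Suppose that $\re s\ge0$. After passing to a subsequence, there are two possibilities.

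(a) The ratio $|X|/\eps^2$ is bounded. It is also bounded away from zero.
Dividing (\ref{cubic}) by $\eps^6$, we see that $s/\eps^2$ tends to a root of a monic cubic whose coefficients are positive and satisfy $a_2a_1>a_0$.
By the Routh-Hurwitz criterion, all its roots have negative real part. This is a contradiction.

(b) The ratio $|X|/\eps^2$ diverges.
Dividing (\ref{cubic}) by $X^3$ shows that $s/X$ tends to $0$ or $\pm\rmi$.
If $s/X\to0$, division by $X^2$ gives $s[1+o(1)]=-2\Gamma_x+o(\eps^2)$, a contradiction.
If $s/X\to\pm\rmi$, division by $s^2$ gives
\[
s+a_1/s=-(a_2-2\Gamma_x)+o(\eps^2).
\]
The left side has non-negative real part and the right side has negative real part, again a contradiction.

Hence every non-symmetric periodic state is stable.

\subsection{Counting the states}
In case (ii), we have shown that every fixed point of $\Phi$ is non-degenerate, so there are finitely many.
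Since $\Phi$ maps ${\cal K}$ into its interior, the Brouwer degree gives
\[
\sum_{\text{fixed points}}{\rm sgn}\det(1-D\Phi)=1.
\]
The symmetric state contributes $-1$, and each non-symmetric state contributes $+1$.
There are therefore exactly two non-symmetric states, and they are mirror images.

In case (iii), the only fixed point is hyperbolic and has a multiplier outside the unit circle.
By the stable manifold theorem, the initial states that approach it form an immersed manifold of dimension less than five, which has measure zero.
This completes the proof of theorem~\ref{main}. \qed

\subsection{The global bath}\label{appG}
Let $\lambda\ge c$. The global bath adds to $\bm F$ the term
\[
\bm F_{\rm G}=-2\lambda^{-1}\gamma_{\rm G}(1-n_x^2)\,\bm M\times(\bm M\times R^{\sf T}\bm n).
\]
It respects the mirror operation.
It is orthogonal to $\bm M$, so it does not affect ${\cal K}$, the bound on $|X|$ or (\ref{norm}).
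By (\ref{sample}), it is $O_1(\eps^2\rho^2)$, and its derivatives in $\bm M$ and $u$ are $O_1(\eps^2\rho)$.
These contributions lie within the error terms of lemmas~\ref{apriori} and \ref{reduce}.

Sharper estimates were needed only for (\ref{Zsym}) and (\ref{Ezz}), where $\av{\bm M}$ lies on the $z$ axis.
By (\ref{sample}), the average of $(1-n_x^2)R^{\sf T}\bm n$ is parallel to $\bm e_z$ up to $o(\eps^2)$, and the average of its $u$ derivative is $o(\eps^2)$.
Since $\bm M\times(\bm M\times\bm e_z)$ vanishes identically on the $z$ axis, both $\av{\bm F_{\rm G}}$ and $\av{\partial_{M_z}\bm F_{\rm G}}$ are $o(\eps^2)$ there.
Thus (\ref{Zsym}) and (\ref{Ezz}) still hold, and the rest of the proof is unchanged.

\section{Absence of symmetry breaking in the Tavis-Cummings model}\label{appD}
We prove theorem~\ref{TC}. Constants here are independent of $\xi$.
The deviation $\beta=\alpha-\alpha_0$ obeys
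\[
\dot\beta=-\mu\big[\beta+(g/\wph)(m_x-\rmi m_y)\big],
\]
so $|\beta|,|\dot\beta|\le C$ after a transient.
The two rotating components of $\alpha_0$ have the different moduli $\xi|\mu|/(\wph|\mu\pm\rmi|)$.
Thus $\alpha_0/\xi$ runs along a fixed non-degenerate ellipse, and $\Omega\ge c\xi$ for large $\xi$.
Since $\dot{\bm B},\ddot{\bm B}=O(\xi)$, we have $\dot{\bm n},\ddot{\bm n}=O(1)$.

The integral of $1-n_x^2$ over any period is at least $c$, and $K\ge\gamma_{\rm L}(1-n_x^2)$.
Therefore the propagator of $\dot{\bm y}=\bm B\times\bm y-K\bm y$ over a time $t$ is bounded by $Ce^{-ct}$.

Put $\bm y=\bm m+\bm n/2$. Equation (\ref{atom}) becomes
\[
\dot{\bm y}=\bm B\times\bm y-K\bm y+\dot{\bm n}/2.
\]
The vector $\bm f=\bm n\times\dot{\bm n}/2\Omega$ satisfies $\bm B\times\bm f=-\dot{\bm n}/2$.
So $\bm y-\bm f$ obeys the same equation with $\dot{\bm n}/2$ replaced by $-K\bm f-\dot{\bm f}=O(1/\xi)$.
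Hence $\bm y=O(1/\xi)$ after a further transient.

For the difference of two solutions, we have $\delta\bm B=O(|\delta\beta|)$, $\delta\bm n,\delta K=O(|\delta\beta|/\xi)$ and $\delta\dot{\bm n}=O\big((|\delta\beta|+|\delta\dot\beta|)/\xi\big)$.
With $\bm B$ and $K$ taken along the first solution, it follows that
\begin{align*}
\delta\dot{\bm y}&=\bm B\times\delta\bm y-K\delta\bm y+O\big((|\delta\bm y|+|\delta\beta|)/\xi\big),\\
\delta\dot\beta&=-\mu\big[\delta\beta+(g/\wph)(\delta y_x-\rmi\,\delta y_y)\big]+O(|\delta\beta|/\xi).
\end{align*}
Without the error terms, this system is triangular and exponentially stable, uniformly in $\xi$.
By Gronwall's inequality it remains so for large $\xi$, and any two solutions approach each other.
A symmetric periodic solution exists by Brouwer's theorem, as in appendix~\ref{sym}, so it attracts all solutions. \qed

\end{document}
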